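# Orthogonal Laurent polynomials with completely monotone coefficients and the Hahn-Exton $q$-Bessel function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koelink and Van Assche determined the strong moment functional of the Laurent $q$-Lommel polynomials for $\nu>0$ and showed that it splits into two positive definite functionals. We prove that this remains true when the geometric sequence in the recurrence relation is replaced by arbitrary completely monotone sequences, and we give a converse. If the sequences tend to zero, however slowly, the orthogonality measure lives on the unit circle and on real mass points, with equally many inside and outside the circle. For the Laurent $q$-Lommel polynomials we obtain the measure and the exact number of mass points for every admissible real $\nu$. This uses a $q$-analogue of Hurwitz's theorem on the non-real zeros of the Bessel function.

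## 1. Introduction and motivation

Iterating the recurrence relation of the Bessel function produces the Lommel polynomials. They are orthogonal with respect to a positive measure on the reciprocals of the zeros of a Bessel function, cf. Watson [15, §9.6] and Dickinson [2]. Koelink and Swarttouw [9] carried out the same iteration for the Hahn-Exton $q$-Bessel function $J_\nu(x;q)$ and obtained the Laurent $q$-Lommel polynomials $h_{n,\nu}(x;q)$. These are the case $a_n=q^{\nu+n}$, $b_n=0$ of
$$
h_{n+1}(x)=\lambda_n(x)h_n(x)-h_{n-1}(x),\qquad \lambda_n(x)=(1-a_n)x+(1-b_n)x^{-1},\tag{1.1}
$$
with $h_{-1}=0$, $h_0=1$.

For $\nu>0$ Koelink and Van Assche [10, thm. 3.4] found the functional $\mathcal L$ for which the $h_{n,\nu}(x;q)$ are orthogonal. They proved that
$$
\mathcal L_+(x^k)=\mathcal L(x^k),\qquad \mathcal L_-(x^k)=-\mathcal L(x^{-k-2}),\qquad k\ge0,\tag{1.2}
$$
are positive definite, by finding the corresponding orthogonal polynomials explicitly. When $J_{\nu-1}(1;q)\ne0$ they wrote $\mathcal L$ as an integral over the unit circle plus pairs of real mass points [10, thm. 6.3]. They bounded the number of pairs on either side of the circle by
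$$
-\nu+\frac{1-2\ln(1-q)}{\ln(1/q)}\tag{1.3}
$$
when this is positive, cf. [10, thm. 7.3].

Related polynomials and Jacobi matrices have since been studied by Koelink [8] and by Štampach and Šťovíček [14]. Kim and Stanton [7] explained the orthogonal polynomials for $\mathcal L_+$ by an identity between the Heine and $q$-Nörlund continued fractions, which has one more parameter. All this work depends on explicit $q$-hypergeometric formulas. The general positivity theory of Thron continued fractions, cf. [13], requires non-negative coefficients, which for $\mathcal L_+$ means $b_n\ge1$.

Our first goal is to show that no explicit formula is needed. A sequence $a=(a_n)_{n\ge0}$ is *completely monotone* if $a_n=\int_{[0,1]}t^n\,d\mu_a(t)$ for a finite positive measure $\mu_a$. After constructing $\mathcal L$ in §2, we prove in §3 that $\mathcal L_+$ and $\mathcal L_-$ are positive definite for all completely monotone $a,b$ with $a_0,b_0<1$ and $a_1+b_1>0$. Conversely, for $b=0$ and bounded $a$, positivity for all small multiples of $a$ forces complete monotonicity. In §4 we assume in addition only that $a_n,b_n\to0$. We obtain the orthogonality measure on the unit circle, and show that the number of pairs of mass points on each side equals the number of sign changes of $(h_n(1))_{n\geq0}$.

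Our second goal is to complete the picture for the Laurent $q$-Lommel polynomials. In §5 we count the non-real zeros of $J_\nu(x;q)$ for $\nu<-1$. In §6 we remove the conditions $\nu>0$ and $J_{\nu-1}(1;q)\neq0$, and we replace (1.3) by an exact formula. In §7 we evaluate this formula with an error bounded uniformly in $\nu$ and $q$. As $q\uparrow1$ the number of pairs is asymptotic to $0.6461\ldots/(1-q)$, so (1.3) is too large by a logarithmic factor.

The series in §3 is a discrete version of the exponential series for Jost solutions used by Martin [12] and Gasymov [4], and the idea of examining its residues comes from that theory. The positivity we obtain resembles Marchenko's representation of reflectionless operators, cf. [6].

We close with the notation, which follows Gasper and Rahman [3]. Throughout, $0<q<1$. The entire function
$$
E(A,B)=\sum_{k=0}^\infty\frac{(-B)^kq^{k(k-1)/2}}{(q;q)_k}(Aq^k;q)_\infty\tag{1.4}
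$$
is symmetric in $A$ and $B$, cf. [11, (2.3)]. The Hahn-Exton $q$-Bessel function and its companion from [10] are
$$
J_\nu(x;q)=\frac{x^\nu E(q^{\nu+1},qx^2)}{(q;q)_\infty},\qquad j_\nu(x;q)=x^\nu E(q^{\nu+1}x^2,qx^2).\tag{1.5}
$$
Their positive zeros, in increasing order, are $j_k^\nu$ and $x_k^\nu$ respectively. Zero terms are ignored when counting sign changes.

## 2. Orthogonal Laurent polynomials and continued fractions

In this section we construct $\mathcal L$ by means of formal series. This is a form of the Favard theorem of Hendriksen and van Rossum [5].

Let $a,b$ be real sequences with $a_n\ne1$ for all $n$. There are unique power series $G_n$, $n\ge0$, with
$$
G_n(z)=\frac1{1-a_n-zK_n(z)},\qquad K_n(z)=G_{n+1}(z)-1+b_n.\tag{2.1}
$$
The coefficient of $z^k$ in $G_0$ is a rational function of $a_0,\dots,a_k,b_0,\dots,b_{k-1}$. Differentiating (2.1) gives
$$
\frac{\partial G_0}{\partial a_k}=z^k(G_0\cdots G_k)^2,\qquad \frac{\partial G_0}{\partial b_k}=z^{k+1}(G_0\cdots G_k)^2.\tag{2.2}
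$$
For $S_n(x)=x^{-1}G_n(x^{-2})$ relation (2.1) becomes
$$
1/S_n(x)+S_{n+1}(x)=\lambda_n(x).\tag{2.3}
$$
If $b_n\neq1$ for all $n$, a tilde indicates that $a$ and $b$ have been interchanged. Then $\tilde S_n(1/x)$ also satisfies (2.3). Define $\mathcal L_\pm$ by
$$
S_0(x)=\sum_{k\ge0}\mathcal L_+(x^k)x^{-k-1},\qquad \tilde S_0(x)=\sum_{k\ge0}\mathcal L_-(x^k)x^{-k-1},
$$
and define $\mathcal L$ by (1.2) and $\mathcal L(x^{-1})=0$. Thus $\mathcal L(P)$ is the coefficient of $x^{-1}$ in $P(x)W(x)$, where
$$
W(x)=S_0(x)-\tilde S_0(1/x).\tag{2.4}
$$

**Proposition 2.1.** *If $a_n,b_n\ne1$ for all $n$, then*
$$
\mathcal L(h_mh_n)=\frac{\delta_{m,n}}{1-a_n},\qquad \mathcal L(x^{-1}h_mh_n)=0,\qquad \mathcal L(x^{-2}h_mh_n)=-\frac{\delta_{m,n}}{1-b_n}.
$$

*Proof.* By (2.3) the products $\prod_{j=0}^nS_j(x)$ and $\prod_{j=0}^n\tilde S_j(1/x)$ solve (1.1), and both equal $1$ for $n=-1$. So their difference is $h_nW$. Hence $\mathcal L(x^kh_n)=0$ for $-n-2<k<n$, and
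$$
\mathcal L(x^nh_n)=\prod_{j\le n}(1-a_j)^{-1},\qquad \mathcal L(x^{-n-2}h_n)=-\prod_{j\le n}(1-b_j)^{-1}.
$$
Now take $m\le n$ and note that the extreme terms of $h_m$ are $x^m\prod_{j<m}(1-a_j)$ and $x^{-m}\prod_{j<m}(1-b_j)$. ∎

**Lemma 2.2.** *Suppose $0\le a_n\le\alpha<1$ and $0\le b_n\le\beta$ for $n\ge m$. Then the coefficients of $G_m-1$ are non-negative and bounded by those of $G-1$, where $G$ is the solution analytic at $0$ of*
$$
zG^2-\bigl(1-\alpha+(1-\beta)z\bigr)G+1=0.\tag{2.5}
$$

*Proof.* The series $G$ corresponds to the constant sequences $\alpha,\beta$. Write (2.1) as $G_n-1=\sum_{k\ge1}\bigl(a_n+zb_n+z(G_{n+1}-1)\bigr)^k$ and use induction on the power of $z$. ∎

## 3. Minimal solutions and positive definiteness

In this section we prove the positivity of $\mathcal L_\pm$. We first treat finite sums of geometric sequences, for which (1.1) can be solved by a series.

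Let $\mathcal S$ be the class of functions $G(z)=\int(1-tz)^{-1}d\rho(t)$, where $\rho$ is a finite positive measure with compact support in $[0,\infty)$. Note that $G(-\infty)=\rho(\{0\})$. By the standard description of Stieltjes functions, $G\in\mathcal S$ if and only if $G$ is analytic off some half-line $[\varepsilon,\infty)$ with $\varepsilon>0$, is non-negative on the negative axis, and satisfies $\operatorname{Im}G\ge0$ in the upper half-plane. In particular,
$$
K\in\mathcal S,\ c>0\quad\Longrightarrow\quad 1/(c-zK(z))\in\mathcal S.\tag{3.1}
$$

In the next two lemmas we assume that $a_0<1$ and
$$
a_n=\sum_{j=1}^d\alpha_jt_j^n,\quad b_n=\sum_{j=1}^d\beta_jt_j^n,\qquad 0<t_j<1,\quad \alpha_j,\beta_j\ge0,\quad \alpha_j+\beta_j>0,\tag{3.2}
$$
with $d\geq1$. For a word $(j_1,\dots,j_k)$ in $\{1,\dots,d\}$ put $\tau_i=t_{j_1}\cdots t_{j_i}$. Let $T$ be the set of all these non-empty products, and let $p=\max t_j$, so that $\tau_i\le p^i$. For $n\ge-1$ define
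$$
w_n(z)=1+\sum_{k\ge1}\ \sum_{j_1,\dots,j_k}\tau_k^n\prod_{i=1}^k\frac{\tau_i(\alpha_{j_i}+\beta_{j_i}z)}{(1-\tau_i)(\tau_iz-1)}.\tag{3.3}
$$

**Lemma 3.1.** (i) *The function $w_n$ is meromorphic in $\mathbb C$, with at most simple poles at the points $1/\tau$, $\tau\in T$. For $n\ge0$ we have $G_n=w_n/w_{n-1}$.*

(ii) *If $n\ge0$ and $b_n<1$, then $G_{n+1}(z)\to1-b_n$ as $z\to-\infty$.*

*Proof.* On compact sets avoiding the points $1/\tau$ the $i$th factor in (3.3) is $O(p^i)$. So the series converges uniformly there, and $w_n\to1$ as $n\to\infty$. The $\tau_i$ of a word are distinct, so the poles are at most simple.

The operator $y_n\mapsto y_{n-1}-(1+z)y_n+zy_{n+1}$ multiplies $\tau_k^n$ by $(1-\tau_k)(1-\tau_kz)/\tau_k$. This turns the last factor in (3.3) into $-(\alpha_{j_k}+\beta_{j_k}z)$. Summing over $j_k$ gives
$$
w_{n-1}+zw_{n+1}=\bigl(1-a_n+(1-b_n)z\bigr)w_n.
$$
In particular $w_{n-1}(0)=(1-a_n)w_n(0)$, so no $w_n(0)$ vanishes. The quotients $w_n/w_{n-1}$ satisfy (2.1), which proves (i).

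For $z\le-R$ the $i$th factor has modulus at most $(\beta_{j_i}+\alpha_{j_i}/R)/(1-p^i)$. So (3.3) is dominated by $(p;p)_\infty^{-1}\sum_k(b_n+a_n/R)^k$, which converges for large $R$. The same holds for $n+1$. As $z\to-\infty$ the $i$th factor tends to $\beta_{j_i}/(1-\tau_i)$. Hence $1\le w_n(-\infty)<\infty$, and termwise subtraction gives $w_n(-\infty)-w_{n+1}(-\infty)=b_nw_n(-\infty)$. This proves (ii). ∎

**Lemma 3.2.** (i) *For every $M$, the function $G_n$ has at least $M$ poles when $n$ is large.*

(ii) *If $T=\{p,p^2,p^3,\dots\}$, then $G_n\in\mathcal S$ for all large $n$.*

*Proof.* For $\tau\in T$ put $r_n(\tau)=\lim_{z\to1/\tau}(\tau z-1)w_n(z)$. Only words with $\tau_l=\tau$ for some $l$ contribute. At $z=1/\tau$ the factors with $i<l$ are positive, because $\tau_i>\tau$. The $l$th factor times $\tau z-1$ is positive too. The factors with $i>l$ have modulus at most $(\alpha_{j_i}+\beta_{j_i})/(1-p)^2$. Summing separately over the first $l$ letters and over the remaining ones, we find
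$$
r_n(\tau)=r(\tau)\,\tau^n\bigl(1+O(p^n)\bigr),\qquad r(\tau)>0,\tag{3.4}
$$
as $n\to\infty$, uniformly in $\tau$.

For (i) let $D$ be a small disc centred at a fixed point $1/\tau$. For (ii) let $D$ be the annulus $p^{1/2}<|\tau z|<p^{-1/2}$. In both cases all factors in (3.3) are bounded on $\partial D$, so $w_n=1+O(p^n)$ there. In case (ii) this estimate, and those below, are uniform in $\tau$, since $|\tau_iz|\notin(p^{1/2},p^{-1/2})$ on $\partial D$.

The residue theorem gives $r_n(\tau)=O(p^n)$, and then the maximum principle gives
$$
w_n(z)=1+\frac{r_n(\tau)}{\tau z-1}+O(p^n),\qquad z\in D.\tag{3.5}
$$
For large $n$ the function $w_n$ has exactly one pole in $D$. By the argument principle it has exactly one zero $z_\tau$ there, and this zero is simple. Along the positive axis $w_n$ is positive where the axis enters $D$, and it tends to $-\infty$ as $z\uparrow1/\tau$. Hence $0<z_\tau<1/\tau$ and $w_n'(z_\tau)<0$. By (3.4), and by (3.5) for $n$ and $n+1$,
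$$
w_{n+1}(z_\tau)=1-\tau+O(p^n)>0.
$$
So the only pole of $G_{n+1}=w_{n+1}/w_n$ in $D$ is $z_\tau$, and its residue is negative. Since $T$ is infinite, (i) follows.

In case (ii) we also have $w_n=1+O(p^n)$ for $|z|\le p^{-1/2}$. So we have found all poles of $G_{n+1}$, and $G_{n+1}$ is bounded on the circles $|z|=p^{-m-1/2}$, $m\geq0$. Cauchy's partial fraction expansion gives
$$
G_{n+1}(z)=G_{n+1}(0)+\sum_{\tau\in T}\frac{s_\tau z}{z_\tau-z},\qquad s_\tau>0.
$$
Let $z\to-\infty$. For large $n$, lemma 3.1(ii) and monotone convergence show that $G_{n+1}(0)-\sum s_\tau=1-b_n>0$. Thus
$$
G_{n+1}(z)=1-b_n+\sum_{\tau\in T} \frac{s_\tau}{1-z/z_\tau}
$$
belongs to $\mathcal S$. ∎

**Proposition 3.3.** *If $a,b$ are completely monotone and $a_0<1$, then $G_n,K_n\in\mathcal S$ for all $n\ge0$.*

*Proof.* First assume (3.2) with $T=\{p,p^2,\dots\}$. We use downward induction, starting from lemma 3.2(ii). Suppose $G_{n+1}\in\mathcal S$. If $b_n\ge1$, then clearly $K_n\in\mathcal S$. If $b_n<1$, the measure of $G_{n+1}$ has mass exactly $1-b_n$ at the origin by lemma 3.1(ii), and $K_n$ is obtained by removing this mass. So again $K_n\in\mathcal S$. Now (3.1) gives $G_n\in\mathcal S$.

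In general we may assume $a_0+b_0>0$, since otherwise $G_n=1$. Letting $p\uparrow1$, approximate $\mu_a$ and $\mu_b$ weakly by finitely supported measures on $\{p,p^2,\dots\}$ with the same total masses, at least one of which charges $p$. The coefficients of $G_n$ and $K_n$ converge. Stieltjes moment sequences are characterised by the positive semi-definiteness of two Hankel matrices, so the limits are Stieltjes moment sequences. The representing measures have compact support by lemma 2.2. ∎

**Theorem 3.4.** (i) *Let $a,b$ be completely monotone and $a_0<1$. Then $\mathcal L_+$ is given by a symmetric positive measure $\sigma_+$ with compact support in $\mathbb R$. It is positive definite if and only if $a_1+b_1>0$. If $b_0<1$ instead of $a_0<1$, the same holds for $\mathcal L_-$, with a measure $\sigma_-$.*

(ii) *Conversely, let $a$ be a bounded real sequence. Suppose that for all small $s>0$ the functional $\mathcal L_-$ of the pair $(sa,0)$ is non-negative on squares of real polynomials. Then $a$ is completely monotone.*

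*Proof.* Let $\rho$ be the measure of $G_0$. Then $\sigma_+$ is the symmetric measure whose image under $x\mapsto x^2$ is $\rho$. If $a_1+b_1=0$, then $G_0=1/(1-a_0-b_0z)$ and $\rho$ is a point mass. So assume $a_1+b_1>0$, and suppose that $\rho$ has finite support. We derive a contradiction.

We first show that $\mu_a$ and $\mu_b$ have finite support. Let $Q$ be a real polynomial of degree $m\geq1$ vanishing on the support of $\rho$. If $\mu_a$ has infinite support, let $\phi$ be its orthogonal polynomial of degree $2m$, and replace $\mu_a$ by $(1+\varepsilon\phi)\mu_a$. This is a positive measure for small $\varepsilon$ of either sign. The replacement fixes $a_0,\dots,a_{2m-1}$ and changes $a_{2m}$ at a non-zero rate. By (2.2), $\mathcal L_+(Q(x^2)^2)$ has non-zero derivative at $\varepsilon=0$. But it vanishes at $\varepsilon=0$ and is non-negative nearby by proposition 3.3, which is impossible. For $\mu_b$ argue in the same way with $\phi$ of degree $2m-1$.

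Next, $G_0$ is rational and $G_{n+1}=1-b_n+(1-a_n-1/G_n)/z$, where $1-a_n-1/G_n$ vanishes at $0$. So all $G_n$ are rational, of degree at most that of $G_0$. If $a_n,b_n\to0$, the sequences $(a_{n+1})$, $(b_{n+1})$ have the form (3.2), and this contradicts lemma 3.2(i).

Otherwise $(a_n,b_n)\to(\alpha,\beta)\neq(0,0)$, and $G_n$ tends coefficientwise to the solution $G\in\mathcal S$ of (2.5). A Hankel determinant of fixed order vanishes for every $G_n$, hence for $G$, so $G$ is rational. But the discriminant of (2.5) is a square only if $(1-\alpha)(1-\beta)=1$, which forces $\alpha=\beta=0$. This proves (i) for $\mathcal L_+$. For $\mathcal L_-$ interchange $a$ and $b$.

For (ii), note that all $\tilde G_n$ equal $1$ when $s=0$. So (2.2) gives $\mathcal L_-(x^{2n+2})=sa_n+O(s^2)$. Apply $s^{-1}\mathcal L_-$ to $x^2Q(x^2)^2$ and $x^4Q(x^2)^2$, for any real polynomial $Q$, and let $s\downarrow0$. It follows that $(a_{i+j})$ and $(a_{i+j+1})$ are positive semi-definite. Thus $a$ is a bounded Stieltjes moment sequence, and its measure lives on $[0,1]$. ∎

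*Remark.* The condition $a_0<1$ is necessary, since $\mathcal L_+(1)=1/(1-a_0)$. Part (ii) concerns the whole family $sa$. We do not claim that positivity for a single value of $s$ implies complete monotonicity.

## 4. Orthogonality on the unit circle

In this section we combine $\sigma_+$ and $\sigma_-$ into an orthogonality measure for the $h_n$. We start by counting their mass points outside $[-1,1]$.

For $\xi\ge1$ consider the quadratic form
$$
H_\xi(y)=\sum_{n\ge0}\bigl(\lambda_n(\xi)y_n^2-2y_ny_{n+1}\bigr)
$$
on real $\ell^2$. Let $\operatorname{ind}H_\xi$ be the supremum of the dimensions of subspaces on which it is negative definite. The leading principal minors of $H_1$ are the numbers $h_n(1)$. By Sturm's theorem $\operatorname{ind}H_1$ equals
$$
N=\text{the number of sign changes of }h_0(1),h_1(1),h_2(1),\dots,\tag{4.1}
$$
which may be infinite. Note that $N$ depends only on $a+b$.

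**Proposition 4.1.** *Let $a,b$ be completely monotone with $a_n,b_n\to0$ and $a_0<1$. Then the support of $\sigma_+$ in $(1,\infty)$ consists of exactly $N$ points, which can accumulate only at $1$.*

*Proof.* Fix $\xi>1$ and take $\varepsilon>0$ with $(1-\varepsilon)(\xi+\xi^{-1})=r+r^{-1}$ for some $r\in(0,1)$. Apply lemma 2.2 with $\alpha=\beta=\varepsilon$. It shows that for large $n$ the function $S_n$ is analytic on $|x|\ge\xi$ and $0<S_n(\xi)\le r$. By (2.3) every $S_n$ is therefore meromorphic in $|x|>1$, with a finite number $N_n(\xi)$ of poles in $(\xi,\infty)$. Call $\xi$ regular if it is not a pole of any $S_n$. This excludes only countably many points.

By proposition 3.3, $x^{-1}K_n(x^{-2})$ is the Stieltjes transform of a positive measure. So on $(1,\infty)$ the function
$$
1/S_n(x)=(1-a_n)x-x^{-1}K_n(x^{-2})
$$
increases strictly between the poles of $S_{n+1}$. It jumps from $+\infty$ to $-\infty$ at each of them, and it tends to $+\infty$ as $x\to\infty$. For regular $\xi$ it follows that $N_n(\xi)-N_{n+1}(\xi)$ is $1$ if $S_n(\xi)<0$, and is $0$ otherwise.

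On the other hand, (2.3) gives
$$
H_\xi(y)=\sum_{n\ge0}\frac{(y_n-S_n(\xi)y_{n-1})^2}{S_n(\xi)},\qquad y_{-1}=0.
$$
The map $y\mapsto(y_n-S_n(\xi)y_{n-1})_n$ is invertible on $\ell^2$, because $\limsup|S_n(\xi)|<1$. Hence for regular $\xi$
$$
N_0(\xi)=\#\{n:S_n(\xi)<0\}=\operatorname{ind}H_\xi.\tag{4.2}
$$
Since $H_\xi\to H_1$ in norm as $\xi\downarrow1$, there are at least $N$ mass points in $(1,\infty)$.

Conversely, suppose $\operatorname{ind}H_\xi\ge k$ for some $\xi>1$. Let $H^s$ denote the form belonging to $(sa,sb)$. For a fixed $s<1$ close to $1$ we have $\operatorname{ind}H^s_{\xi'}\ge k$ for all $\xi'$ near $\xi$. By (4.2) for $(sa,sb)$, this index is non-increasing on the regular points. So $\operatorname{ind}H^s_\zeta\ge k$ for some $\zeta\in(1,1/s)$. But
$$
\zeta+\zeta^{-1}-s(a_n\zeta+b_n\zeta^{-1})\ge2-a_n-b_n,
$$
so $H_\zeta^s\ge H_1$. Therefore $N\ge k$. ∎

When $a_0,b_0<1$ we regard (2.4) as an analytic function off the real line,
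$$
W(x)=\int\frac{d\sigma_+(t)}{x-t}-\int\frac{d\sigma_-(t)}{x^{-1}-t}.
$$

**Theorem 4.2.** *Let $a,b$ be completely monotone with $a_n,b_n\to0$ and $a_0,b_0<1$, and let $N$ be given by (4.1). The functional of proposition 2.1 satisfies, for every Laurent polynomial $P$,*
$$
\begin{aligned}
\mathcal L(P)={}&\frac1{2\pi i}\,\mathrm{PV}\!\oint_{|x|=1}P(x)W(x)\,dx+m_0\bigl(P(1)+P(-1)\bigr)\\
&+\sum_{k=1}^Nm_k^+\bigl(P(\xi_k)+P(-\xi_k)\bigr)-\sum_{k=1}^Nm_k^-\bigl(P(\eta_k)+P(-\eta_k)\bigr).
\end{aligned}
$$
*Here $\xi_k$ and $1/\eta_k$ are the mass points in $(1,\infty)$ of $\sigma_+$ and $\sigma_-$ respectively, and the principal value is taken at $\pm1$. The weights $m_k^+=\sigma_+(\{\xi_k\})$ and $m_k^-=\eta_k^2\,\sigma_-(\{1/\eta_k\})$ are positive and summable, and $2m_0=\sigma_+(\{1\})-\sigma_-(\{1\})$.*

*Proof.* Let $P_{\ge0}$ be the polynomial part of $P$, and put $P^*(x)=x^{-2}P(1/x)$. By (1.2),
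$$
\mathcal L(P)=\int P_{\ge0}\,d\sigma_+-\int(P^*)_{\ge0}\,d\sigma_-.
$$
For real $t$ the formulas of Cauchy and Plemelj give
$$
P_{\ge0}(t)=\chi(t)P(t)+\frac1{2\pi i}\,\mathrm{PV}\!\oint_{|x|=1}\frac{P(x)}{x-t}\,dx,\tag{4.3}
$$
where $\chi(t)=0,\frac12,1$ for $|t|<1$, $|t|=1$, $|t|>1$ respectively.

The truncated integrals, over the two arcs where $|x\pm1|>\varepsilon$, are bounded uniformly in $t$ and $\varepsilon$. Indeed, for $t\ge0$ we have $|x-1|\le2|x-t|$, so $(P(x)-P(1))/(x-t)$ is bounded. The truncated integral of $dx/(x-t)$ is purely imaginary by symmetry, so it is $i$ times a change of argument and has modulus at most $2\pi$. For $t<0$ use $-1$ in place of $1$.

We may therefore integrate (4.3) against $\sigma_+$ and interchange the integrals. Do the same with $P^*$ and $\sigma_-$, and replace $x$ by $1/x$ in that contour integral. Proposition 4.1, applied to $(a,b)$ and to $(b,a)$, gives the number of mass points. ∎

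## 5. Zeros of the Hahn-Exton $q$-Bessel function of negative order

For the Laurent $q$-Lommel polynomials with $\nu<0$ we have $a_0>1$, so theorem 3.4 applies to $\mathcal L_-$ only. In this section we supply the missing information on $J_{\nu-1}(x;q)$.

From (1.4) we get $E(A,B)-E(A,qB)=-BE(qA,qB)$. By symmetry,
$$
E(A,B)=0\quad\Longrightarrow\quad A\,E(A,qB)=B\,E(qA,B).\tag{5.1}
$$
Koelink and Swarttouw [9, §3] proved that for $0<A<1$ all zeros of $B\mapsto E(A,B)$ are positive, and that at each of them
$$
E(A,qB)\,\partial_BE(A,B)<0.\tag{5.2}
$$
From now on $\kappa$ is the number of integers $n\ge0$ with $\nu+n<0$. The count in the next theorem is the same as Hurwitz's count for the Bessel function, cf. [15, §15.27].

**Theorem 5.1.** *Let $\nu<0$, $\nu\notin\mathbb Z$. Then $x^{1-\nu}J_{\nu-1}(x;q)$ has exactly $2\kappa$ non-real zeros, counted with multiplicity. Its real zeros are simple, and (5.2) holds at every positive zero of $B\mapsto E(q^\nu,B)$.*

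*Proof.* Put $\mu=1-\nu$, so that $\kappa<\mu<\kappa+1$. Let $f(B)$ and $g(B)$ be the multiples of $E(q^{1-\mu},B)$ and $E(q^{1+\mu},q^\mu B)$ with value $1$ at $B=0$. By (1.4), both $f(B)$ and $B^\mu g(B)$ solve
$$
y(B)+q^{-\mu}y(q^2B)=(1+q^{-\mu}-B)\,y(qB).
$$
This gives the known Wronskian formula, cf. [9, §4],
$$
f(qB)g(B)-q^\mu f(B)g(qB)=1-q^\mu,\tag{5.3}
$$
since the left hand side is entire and invariant under $B\mapsto qB$.

The function $g$ has order zero and only positive zeros $\gamma_1<\gamma_2<\cdots$. So $g(B)=\prod_k(1-B/\gamma_k)$, and $1/g$ has positive Taylor coefficients. Write $R=f/g=\sum_m R_mB^m$. By (5.3),
$$
\sum_m(q^m-q^\mu)R_mB^m=\frac{1-q^\mu}{g(B)g(qB)},
$$
so $R_0,\dots,R_\kappa>0$. Also $f(\gamma_k)g(q\gamma_k)<0$ by (5.3), and $g(q\gamma_k)g'(\gamma_k)<0$ by (5.2). Hence $R$ has a positive residue at each $\gamma_k$.

Consider the circles $|B|=q^{-n-\delta}$, with fixed $\delta\in(0,1)$, $\delta\ne\mu-\kappa$. By the symmetry of $E$,
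$$
\frac{E(A,B)}{(B;q)_\infty}=\sum_{k\ge0}\frac{(-A)^kq^{k(k-1)/2}}{(q;q)_k(B;q)_k}\longrightarrow1\tag{5.4}
$$
uniformly on these circles as $n\to\infty$. Indeed, $|(B;q)_k|$ is bounded below there uniformly in $k$ and $n$, and it tends to infinity for each $k\ge1$. The same holds with $q^\mu B$ in place of $B$.

For $|C|=q^{-\delta}$ we have $(q^{-n}C;q)_\infty=(-C)^nq^{-n(n+1)/2}(q/C;q)_n(C;q)_\infty$. Comparing this with the same formula for $q^\mu C$, we see that $R(B)=O(|B|^\mu)$ on the circles. Cauchy's partial fraction expansion now gives, for $B>0$,
$$
B^{-\mu}R(B)=\sum_{m=0}^\kappa R_mB^{m-\mu}+\sum_{k\ge1}\rho_k\frac{B^\alpha}{B-\gamma_k},\qquad \rho_k>0,\quad\alpha=\kappa+1-\mu\in(0,1).
$$
Every term on the right has negative derivative, since $m<\mu$ and
$$
\frac d{dB}\,\frac{B^\alpha}{B-\gamma}=-B^{\alpha-1}\frac{(1-\alpha)B+\alpha\gamma}{(B-\gamma)^2}.
$$
So $f$ has exactly one zero $B_k$ in each interval $(\gamma_{k-1},\gamma_k)$, where $\gamma_0=0$. It has no other positive zeros, and $f'(B_k)/g(B_k)<0$. By (5.3) we have $f(qB_k)g(B_k)>0$, which proves (5.2).

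It remains to count the other zeros. For large $n$, (5.4) and Rouché's theorem show that $f$ has $n+1$ zeros inside the circle. They also show that $g$ has $M$ zeros there, where $M=n-\kappa+1$ if $\delta>\mu-\kappa$ and $M=n-\kappa$ if $\delta<\mu-\kappa$. The circle contains $M$ or $M+1$ of the $B_k$. The first choice of $\delta$ shows that $f$ has at most $\kappa$ zeros off the positive axis, and the second that it has at least $\kappa$. Finally put $B=qx^2$. ∎

## 6. The Laurent $q$-Lommel polynomials for real $\nu$

In this section we take $a_n=q^{\nu+n}$ and $b_n=0$. If $\nu=-m$ with $m\in\{0,1,2,\dots\}$, then $h_{m+1}+h_{m-1}=x^{-1}h_m$. The system $h_n$, $x^{-1}h_n$ is then linearly dependent, so it cannot be orthogonal with non-zero norms.

For every other real $\nu$ proposition 2.1 applies. Both $J_{\nu+n}(1/x;q)$ and $j_{\nu+n}(x;q)$ solve (1.1), cf. [10, prop. 3.1]. By the uniqueness in (2.1),
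$$
S_0(x)=\frac{J_\nu(1/x;q)}{J_{\nu-1}(1/x;q)},\qquad \tilde S_0(1/x)=\frac{j_\nu(x;q)}{j_{\nu-1}(x;q)}.\tag{6.1}
$$
The Wronskian of these two solutions [10, lemma 6.2] gives
$$
W(x)=\frac{(x^2;q)_\infty(qx^{-2};q)_\infty}{x\,E(q^\nu,qx^{-2})\,E(q^\nu x^2,qx^2)}.\tag{6.2}
$$

We also use [10, thms. 5.3 and 5.5]. For every real $\nu$, the zeros of $x^{1-\nu}j_{\nu-1}(x;q)$ are real, and $j_\nu j'_{\nu-1}<0$ at the positive ones. Equivalently, for $A,B>0$ all zeros of $z\mapsto E(Az,Bz)$ are positive, and
$$
E(A,B)=0\quad\Longrightarrow\quad E(qA,B)\,(A\partial_A+B\partial_B)E(A,B)<0.\tag{6.3}
$$

**Lemma 6.1.** *For real $\nu$, the number of zeros of $j_{\nu-1}(x;q)$ in $(0,1)$ is*
$$
N(\nu,q)=\#\{k:\ j_k^0<q^{(\nu-1)/2}\}.\tag{6.4}
$$
*If $\nu\notin\{0,-1,\dots\}$, then $J_{\nu-1}(x;q)$ has exactly $N(\nu,q)-\kappa$ zeros in $(0,1)$.*

*Proof.* For $A,B\ge0$ let $n(A,B)$ be the number of zeros of $z\mapsto E(Az,Bz)$ in $|z|<1$. All zeros are positive, so $n(A,B)$ is locally constant where $E(A,B)\ne0$.

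Fix $A=q^\nu$ with $\nu\notin\{0,-1,\dots\}$, and let $B$ increase through a zero of $E(A,\cdot)$. The simple zero $z=1$ then moves with velocity $-\partial_BE/(A\partial_A+B\partial_B)E$. This is negative by (5.1), (5.2), theorem 5.1 and (6.3). Since $E(Az,0)=(Az;q)_\infty$, we have $n(A,0)=\kappa$. Therefore
$$
n(q^\nu,B)=\kappa+\#\{B'\in(0,B):E(q^\nu,B')=0\}.\tag{6.5}
$$
For any real $\nu$, the number of zeros of $j_{\nu-1}$ in $(0,1)$ is $n(q^\nu,q)=n(q,q^\nu)$. The case $\nu=1$ of (6.5) evaluates this as (6.4). The case $B=q$ of (6.5) gives the second statement. ∎

For $\nu>0$ let $\Gamma$ be the unit circle. For $\nu<0$ deform its upper and lower halves, away from $\pm1$ and without meeting the real axis elsewhere, so that $\Gamma$ encloses the $2\kappa$ non-real zeros of $E(q^\nu,qx^{-2})$.

**Theorem 6.2.** *Let $\nu\in\mathbb R\setminus\{0,-1,-2,\dots\}$ and $N=N(\nu,q)$. The Laurent $q$-Lommel polynomials satisfy*
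$$
\mathcal L(h_{m,\nu}h_{n,\nu})=\frac{\delta_{m,n}}{1-q^{\nu+n}},\qquad\mathcal L(x^{-2}h_{m,\nu}h_{n,\nu})=-\delta_{m,n}.
$$
*If $J_0(q^{(\nu-1)/2};q)\ne0$, then with $W$ as in (6.2)*
$$
\begin{aligned}
\mathcal L(P)=\frac1{2\pi i}\oint_\Gamma P(x)W(x)\,dx
&+\sum_{k=1}^{N-\kappa}\sum_\pm P\Bigl(\frac{\pm1}{j_k^{\nu-1}}\Bigr)\frac{-J_\nu(j_k^{\nu-1};q)}{(j_k^{\nu-1})^2J'_{\nu-1}(j_k^{\nu-1};q)}\\
&+\sum_{k=1}^N\sum_\pm P(\pm x_k^{\nu-1})\frac{j_\nu(x_k^{\nu-1};q)}{j'_{\nu-1}(x_k^{\nu-1};q)}.
\end{aligned}
$$
*If $J_0(q^{(\nu-1)/2};q)=0$, then $j^{\nu-1}_{N-\kappa+1}=x^{\nu-1}_{N+1}=1$. The formula then holds with a principal value integral, and with the next term of each sum included with a factor $\frac12$. In all cases the weights in the first sum are positive and those in the second sum are negative.*

*Proof.* The orthogonality is proposition 2.1. By (2.4), $2\pi i\,\mathcal L(P)$ is the integral of $P(x)S_0(x)$ over a large circle minus the integral of $P(x)\tilde S_0(1/x)$ over a small circle. Move both contours to $\Gamma$, using (6.1).

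Only real simple poles are crossed, and lemma 6.1 gives their numbers. The signs of the residues follow from (5.1), (5.2), theorem 5.1 and (6.3). Each quotient in (6.1) has poles at $\pm1$ precisely when $E(q^\nu,q)=(q;q)_\infty J_0(q^{(\nu-1)/2};q)$ vanishes. Such poles contribute half their residues. ∎

## 7. The number of mass points

In this section we evaluate (6.4) by a discrete Liouville-Green approximation. Put $\vartheta(v)=\arccos(1-v/2)$ for $0\le v\le4$, and $\vartheta(v)=\pi$ for $v\ge4$.

We need the discrete form of Bargmann's bound [1]. A non-zero real solution of $y_{n+1}+y_{n-1}=(2-u_n)y_n$ has at most
$$
O(1)+\sum_{n=l}^m(n-l+1)\max(u_n,0)\tag{7.1}
$$
sign changes on $l\le n\le m$. To see this, let $\Delta$ be the tridiagonal matrix with entries $-1,2,-1$ on this range, and let $U=\operatorname{diag}(\max(u_n,0))$. By Sturm's theorem the number of sign changes is at most $O(1)+\operatorname{ind}(\Delta-U)$. This index is at most the trace of $U^{1/2}\Delta^{-1}U^{1/2}$, and $(\Delta^{-1})_{nn}\le n-l+1$.

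**Theorem 7.1.** *Uniformly for $0<q<1$ and $\nu\in\mathbb R$,*
$$
N(\nu,q)=\frac1{\pi\ln(1/q)}\int_0^{q^\nu}\vartheta(v)\,\frac{dv}v+O(1).
$$

*Proof.* Apply proposition 4.1 to the pair $(0,q^{\nu+n})$. Together with lemma 6.1 it shows that $N(\nu,q)$ is the number of sign changes of $y_n=h_{n,\nu}(1;q)$. This sequence satisfies $y_{n+1}+y_{n-1}=(2-v(n))y_n$, where $v(t)=q^{\nu+t}$.

Put $\epsilon=\ln(1/q)$, $\theta(t)=\vartheta(v(t))$, $s=\sin\frac\theta2$ and $c=\cos\frac\theta2$. Since $\theta$ is monotone and bounded, the main term in the theorem equals $\pi^{-1}\sum_{n\geq0}\theta(n)+O(1)$. We split the indices into at most four ranges, and show that on each the number of sign changes is $\pi^{-1}\sum\theta(n)+O(1)$.

The sequence $(-1)^ny_n$ satisfies the same kind of recurrence, with $u_n=4-v(n)$. On any range, the numbers of sign changes of $y_n$ and $(-1)^ny_n$ add up to its length plus $O(1)$. So (7.1) settles the range $v\ge4$.

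Now let $v<4$. Then $v=4s^2$ and $c^2=1-e^{-\epsilon(t-t_*)}$, where $v(t_*)=4$. Fix a large absolute constant $C$, and then a small $\epsilon_0>0$. If $\epsilon\ge\epsilon_0$, both (7.1) and $\sum\theta(n)$ are $O(1)$ on the whole range $v<4$. So assume $\epsilon<\epsilon_0$.

On the range $s<C\epsilon$, both (7.1) and $\sum\theta(n)$ are again $O(1)$, because $s$ decreases geometrically with ratio $e^{-\epsilon/2}$.

The range $0<c<C\epsilon^{1/3}$ has length $O(\epsilon^{-1/3})$. On it $4-v=O(\epsilon^{2/3})$ and $\pi-\theta=O(\epsilon^{1/3})$. So $(-1)^ny_n$ has $O(1)$ sign changes by (7.1), and $\sum(\pi-\theta(n))=O(1)$, as required.

On the remaining range $\theta'=-\epsilon s/c$. Put
$$
\delta=-\tfrac12\theta'\cot\theta=\frac{\epsilon\cos\theta}{4c^2},\qquad \omega_n=\exp\bigl(i\theta(n+\tfrac12)+\delta(n+\tfrac12)\bigr).
$$
The quantities $\theta''$, $\delta'$, $\theta'^2$ and $\delta^2$ are $O(\epsilon^2c^{-4})$, and $s$, $c$ change by bounded factors over a unit interval. Taylor expansion at $t=n$ gives
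$$
\omega_n+\omega_{n-1}^{-1}=2\cos\theta+i(\theta'\cos\theta+2\delta\sin\theta)+O(\epsilon^2c^{-4})=2-v(n)+O(\epsilon^2c^{-4}).
$$
Let $Z_n=y_{n+1}-\bar\omega_ny_n$, which is never zero. Then $\operatorname{Im}Z_n=y_n\operatorname{Im}\omega_n$, and $\operatorname{Im}\omega_n$ is positive and comparable to $sc$. Hence
$$
Z_n-Z_{n-1}/\bar\omega_{n-1}=O(\epsilon^2c^{-4})\,y_n=O(\epsilon^2s^{-1}c^{-5})\,|Z_n|.
$$
We can therefore choose the arguments so that
$$
\arg Z_n-\arg Z_{n-1}=\theta(n-\tfrac12)+O(\epsilon^2s^{-1}c^{-5}).
$$
The error is $O(C^{-2}sc)$, so for large $C$ these increments lie in $(0,\pi)$. Since $y_n$ has the sign of $\operatorname{Im}Z_n$, the number of sign changes is $\pi^{-1}$ times the total increment, up to $O(1)$.

It remains to add the errors. Where $c^2\ge\frac12$ they contribute $O(\epsilon^2\sum s^{-1})=O(1)$, because $s\ge C\epsilon$ and the sum is geometric. Where $c^2<\frac12$, the quantity $c^2$ is comparable to $\epsilon(n-t_*)$. There the errors contribute $O\bigl(\epsilon^2\sum_{k\ge\epsilon^{-1/3}}(\epsilon k)^{-5/2}\bigr)=O(1)$. ∎

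*Remark.* Since $N(\nu,q)$ is an integer and the main term is continuous in $\nu$, the order of the error is best possible. For fixed $\nu$ and $q\uparrow1$ the theorem gives
$$
N(\nu,q)=\frac{C_0}{1-q}+O(1),\qquad C_0=\frac2\pi\sum_{k\ge1}\frac{\sin(k\pi/3)}{k^2}=0.6461\ldots.
$$
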